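\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}

\newcommand\conv{\operatorname{conv}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Pyr{\operatorname{Pyr}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbN{\mathbb{N}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bE{\mathbf{E}}

\begin{document}

\title{The Exact Period of an Inside-Out Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck and Zaslavsky proved that the period of the Ehrhart quasipolynomial of an inside-out polytope divides the denominator. We replace this bound by an equality: the period is the least denominator that can be reached by taking pyramids, cutting, and moving the pieces unimodularly. The quasipolynomial is a complete invariant for these operations. Thus the Haase--McAllister conjecture on period collapse becomes true on passing to an iterated pyramid. As originally stated it is false in every dimension $d\ge2$, as we show with an invariant of Dehn's type built from modular symbols.
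\end{abstract}

\maketitle
\tableofcontents

\section{In which we ask what the period measures}\label{intro}

Our subject is the gap between two numbers attached to a counting problem. The problem is to count the points of $t^{-1}\bbZ^d$ that lie inside a rational convex polytope $P$ and avoid a rational hyperplane arrangement $\cH$. Beck and Zaslavsky \cite{IOP} call $(P,\cH)$ an \emph{inside-out polytope}. Their main theorem says that the count is a quasipolynomial in $t$. It gives the leading term, the constant term, and a reciprocity law, all as equalities. About the \emph{period} it says only that it divides the \emph{denominator}, the least common denominator of the vertices of the regions.

The two numbers can be far apart even when $\cH$ is empty. The triangle with vertices $(0,0)$, $(D,0)$, $(1,1-1/D)$ has denominator $D$ and period $1$ \cite{MW}. Haase and McAllister \cite{HM} explained this by cutting the triangle in two and moving one piece unimodularly so as to form a lattice triangle. They conjectured that such an explanation always exists: a rational polytope of period $1$ can be rearranged into a disjoint union of open lattice simplices \cite[Conjecture 3.2]{HM}, and one of period $p$ into open simplices of denominator at most $p$. They also asked whether polytopes with the same quasipolynomial can always be rearranged into each other \cite[Question 4.1]{HM}.

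The question has received more answers than the conjecture. For lattice polytopes the answer is yes, by Greenberg \cite{Gr} in dimension $2$, Erbe, Haase, and Santos \cite{EHS} in dimension $3$, and very recently Liu, Tang, and Tao \cite{LTT} in general. For rational polytopes and rational pieces it is no, by Turner and Wu \cite{TW}. It becomes yes after a dilation \cite[Proposition 4.3]{HM}, but dilation erases the period. The conjecture is recorded as open in \cite{FPRR}, and we know of no later resolution. On the period itself, McMullen \cite{McM} bounded the period of each coefficient, Beck, Sam, and Woods \cite{BSW} showed that his bound is attained for the second coefficient of a convex polytope, Kasprzyk and Wormleighton \cite{KW} explained collapse for duals of Fano polygons, and Liu, Tang, and Tao \cite{LTTalg} compute the period in polynomial time in fixed dimension.

Our purpose is to turn the divisibility in Beck and Zaslavsky's theorem into an equality. The missing operation is the formation of a pyramid, which changes neither the period nor the denominator. We prove that a sufficiently high iterated pyramid over any inside-out polytope can be rearranged into simplices whose denominator is exactly the period, and that McMullen's bounds become exact in the same way (Theorem \ref{T:main}). Two inside-out polytopes have the same quasipolynomial if and only if their high iterated pyramids can be rearranged into each other (Corollary \ref{C:complete}). The pyramids cannot be omitted. The triangle
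\begin{equation}\label{E:T}
T=\conv\big\{(0,0),\ (13,47),\ (-\tfrac{37}{11},\tfrac{27}{11})\big\}
\end{equation}
has Ehrhart function $95t^2+t+1$, yet it cannot be rearranged into lattice simplices, even with irrational cuts (Theorem \ref{T:counter}). This disproves the conjecture.

We use two methods. The first is calculation in a semiring of cones. Such algebras of dissections are familiar from Betke and Kneser \cite{BK} and Hrushovski and Kazhdan \cite{HK}. Here one identity, the stellar subdivision of an orthant, gives a normal form without any subtraction, and P\'olya's theorem supplies positivity. The second method is Dehn's, with a modular symbol in place of the measure of an angle; an invariant of Dehn's type was requested in \cite[Section 4.2]{HM}. The relations we impose on the symbol are Manin's \cite{Manin}, and their connection with subdivisions of cones has been used by Kontsevich, Pestun, and Tschinkel \cite{KPT}. The last section carries the counterexample to higher dimensions and lists what we have not settled.

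\section{In which the pieces are laid on the table}\label{defs}

We use the lattice $\bbZ^d$, to which any other can be reduced by a change of coordinates. An \emph{inside-out polytope} $(P,\cH)$ consists of a closed, full-dimensional, rational convex polytope $P\subset\bbR^d$ and a finite set $\cH$ of rational hyperplanes, none equal to the whole space. Its \emph{closed regions} are the closures of the components of $P^\circ\setminus\bigcup\cH$. Put
\[
E_{P,\cH}(t):=\sum_{R}\#(tR\cap\bbZ^d),\qquad \bE_{P,\cH}(z):=\sum_{t\ge0}E_{P,\cH}(t)z^t,
\]
where $R$ ranges over the closed regions. By \cite[Theorem 4.1]{IOP},
\[
E_{P,\cH}(t)=c_d(t)t^d+\dots+c_0(t)\qquad(t\ge0),
\]
where $c_d=\vol P$ and each $c_j$ is periodic, with period dividing the denominator. Moreover the number $E^\circ_{P^\circ,\cH}(t)$ of points of $t^{-1}\bbZ^d$ in $P^\circ\setminus\bigcup\cH$ is $(-1)^dE_{P,\cH}(-t)$.

Let $p_j$ be the least common period of $c_j,\dots,c_d$. Then $1=p_d\mid p_{d-1}\mid\dots\mid p_0$, and $p_0$ is the \emph{period} of both $E_{P,\cH}$ and $E^\circ_{P^\circ,\cH}$. By partial fractions,
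\begin{equation}\label{E:poles}
p_j=\operatorname{lcm}\{\text{order of }\zeta:\ \bE_{P,\cH}\text{ has a pole of order greater than $j$ at }\zeta\}.
\end{equation}

A \emph{simplex} is relatively open and rational unless we say otherwise. A \emph{figure} in $\bbR^n$ is a finite list of simplices in $\bbR^n$; repetitions and the empty simplex are allowed. We view $(P,\cH)$ as a figure by triangulating each closed region and listing all the open faces, including one empty simplex for each region. A closed polytope is the case $\cH=\varnothing$.

The \emph{$j$-index} of a figure is the least $M\ge1$ such that the affine span of every $j$-dimensional face of every member meets $M^{-1}\bbZ^n$. The $0$-index is the \emph{denominator}. McMullen's theorem \cite{McM} states that the period of the coefficient of $t^j$ in the Ehrhart quasipolynomial of a rational polytope divides its $j$-index.

A map of $\bbR^n$ is \emph{unimodular} if it is affine and carries $\bbZ^n$ onto itself. Two figures in $\bbR^n$ are \emph{equidecomposable}, $X\sim Y$, if their nonempty members can be partitioned into finitely many simplices, and the pieces of $X$ paired with those of $Y$, so that paired pieces differ by a unimodular map. Since integral translations can move the members of a figure apart, this is the notion of \cite{HM} with rational pieces. It does not depend on the triangulations chosen above, and it preserves the number of lattice points in every positive integral dilate.

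For a simplex $\sigma\subset\bbR^n\subset\bbR^{n+1}$, let $\sigma*e_{n+1}$ be the simplex whose vertices are those of $\sigma$ together with $e_{n+1}$. The \emph{pyramid} $\Pyr X$ over a figure $X$ is obtained by replacing each member $\sigma$ by the two members $\sigma$ and $\sigma*e_{n+1}$. Thus $\Pyr(P,\cH)$ is again an inside-out polytope: its polytope is $\conv(P\cup\{e_{d+1}\})$ and its hyperplanes join those of $\cH$ to $e_{d+1}$. Its series is $\bE_{P,\cH}(z)/(1-z)$, so by \eqref{E:poles} it has the same $p_0,\dots,p_d$.

\section{In which cones are added and multiplied}\label{semiring}

Our first theorem is best stated for cones. A \emph{cell} is a relatively open, rational, simplicial cone $C\subset\bbR^n$, for any $n$, together with an integral linear form $\ell$, the \emph{height}, that is positive on the generators of $C$. The zero cone is a cell. The \emph{lattice} of $C$ is the set of integral points in its linear span. An \emph{isomorphism} of cells is an isomorphism of their lattices that preserves the cone and the height.

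Call two finite lists of cells equivalent if they can be subdivided into the same cells, up to isomorphism and order. This relation is transitive, because two partitions of a cell into cells have a common refinement. The equivalence classes form a commutative semiring $\cS$. Addition is concatenation, the product of $(C,\ell)$ and $(C',\ell')$ is $(C\times C',\ell+\ell')$, and $1$ is the zero cone. The \emph{Ehrhart series}
\[
\bE(C):=\sum_{u\in C\cap\bbZ^n}z^{\ell(u)}
\]
defines a homomorphism $\bE:\cS\to\bbN[[z]]$.

For $a\ge1$ let $x_a$ be the open ray whose primitive vector has height $a$, and let $w_a:=1+x_a$ be the closed ray. We abbreviate $x:=x_1$ and $w:=w_1$. Then $\bE(x_a)=z^a/(1-z^a)$ and $\bE(w_a)=1/(1-z^a)$.

\begin{thm}\label{T:semiring}
If $X,Y\in\cS$ and $\bE(X)=\bE(Y)$, then $w^kX=w^kY$ and $x^kX=x^kY$ for all sufficiently large $k$.
\end{thm}

For the proof we need generators for $\cS$ and one family of relations among them.

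\begin{lem}\label{L:generate}
Every element of $\cS$ is a sum of monomials in the $x_a$.
\end{lem}

\begin{proof}
Every rational cone has a subdivision in which each cone is generated by part of a lattice basis \cite[Section 2.6]{Fulton}. A cell generated by basis vectors of heights $a_1,\dots,a_r$ is isomorphic to $x_{a_1}\cdots x_{a_r}$.
\end{proof}

\begin{lem}\label{L:stellar}
Let $D_a:=\sum_{j<a}\binom aj x^j$. Then $w_aD_a=w^a$ and $x_aD_a=x^a$ in $\cS$.
\end{lem}

\begin{proof}
Give $\bbR^a$ the sum of coordinates as height. The closed orthant has class $w^a$ and the open orthant has class $x^a$. A point of the closed orthant is uniquely $\lambda\mathbf 1+u$, where $\mathbf 1=(1,\dots,1)$, $\lambda\ge0$, and $u\ge0$ has support $J\ne\{1,\dots,a\}$. The point is in the open orthant exactly when $\lambda>0$. The vectors $\mathbf 1$ and $e_j$, $j\in J$, are part of a lattice basis, and $\mathbf 1$ has height $a$. So the points with a given $J$ contribute $w_ax^{|J|}$ to the closed orthant and $x_ax^{|J|}$ to the open one. Sum over $J$.
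\end{proof}

\begin{proof}[Proof of Theorem \ref{T:semiring}]
Write $X$ and $Y$ as in Lemma \ref{L:generate}. Let $L$ be a common multiple of all the subscripts that occur, and let $n$ bound the degrees of the monomials. As a polynomial in $x$ we have $D_a=(1+x)^a-x^a$. Hence for $a\mid L$,
\[
D_L=D_aD_{L,a},\qquad\text{where}\quad D_{L,a}:=\sum_{i=0}^{L/a-1}(1+x)^{ai}x^{L-a-ai}.
\]
This is an identity in $\bbN[x]$, so it holds in $\cS$.

Let $(\omega,\omega_L)$ be either $(w,w_L)$ or $(x,x_L)$. By Lemma \ref{L:stellar},
\[
\omega^L\cdot1=\omega_LD_L\qquad\text{and}\qquad\omega^Lx_a=\omega_LD_{L,a}D_ax_a=\omega_LD_{L,a}x^a .
\]
Regard each monomial as a product of exactly $n$ factors, each equal to $1$ or to some $x_a$, and multiply each factor by $\omega^L$. We obtain
\[
\omega^{Ln}X=\omega_L^{\,n}\,G_X(x)\qquad\text{and}\qquad\omega^{Ln}Y=\omega_L^{\,n}\,G_Y(x)
\]
with polynomials $G_X,G_Y\in\bbN[x]$. Applying $\bE$ and cancelling $\bE(\omega_L)^n$ in $\bbZ[[z]]$ shows that $G_X$ and $G_Y$ agree at $z/(1-z)$. Hence they are the same polynomial, and $\omega^kX=\omega^kY$ for all $k\ge Ln$.
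\end{proof}

One consequence is an analogue for rational polytopes, taken in all dimensions at once, of Betke and Kneser's theorem on valuations of lattice polytopes \cite{BK}.

\begin{cor}\label{C:val}
The value of an additive map from $\cS$ to an abelian group depends only on the Ehrhart series.
\end{cor}

\begin{proof}
Suppose $\bE(X)=\bE(Y)$. In the ring of formal differences of $\cS$, the element $X-Y$ is annihilated by $w^k$ and by $x^k$, and therefore by $(w-x)^{2k}=1$.
\end{proof}

\section{In which the period becomes a denominator}\label{main}

We can now state the main theorem. Given an inside-out polytope in $\bbR^d$ with periods $p_0,\dots,p_d$, define the closed simplex
\[
\Sigma:=\conv\{0,\ e_1/p_0,\ e_2/p_1,\ \dots,\ e_d/p_{d-1}\}.
\]

\begin{thm}\label{T:main}
Let $(P,\cH)$ be an inside-out polytope in $\bbR^d$, and let $0\le j\le d$.
\begin{enumerate}[\rm(a)]
\item For all sufficiently large $k$, $\Pyr^k(P,\cH)$ is equidecomposable with a figure made of copies of open faces of $\Pyr^k\Sigma$. This figure depends only on $k$ and $E_{P,\cH}$, and its $j$-index is $p_j$.
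\item For every $k\ge0$, the $j$-index of any figure equidecomposable with $\Pyr^k(P,\cH)$ is a multiple of $p_j$.
\end{enumerate}
In particular, the period of $E_{P,\cH}$ and $E^\circ_{P^\circ,\cH}$ equals the least denominator of a figure that is equidecomposable with an iterated pyramid over $(P,\cH)$.
\end{thm}

The bound of Beck and Zaslavsky is the case $k=j=0$ of (b), with the regions triangulated on their own vertices. Part (a) is the new direction. For $\cH=\varnothing$ it says that high pyramids satisfy the Haase--McAllister conjecture, for every value of the period.

To a simplex $\sigma\subset\bbR^n$ we associate the open cone $C(\sigma)$ over $\sigma\times\{1\}$, with the last coordinate as height; the empty simplex gives the zero cone. A figure $X$ thereby has a class $[X]\in\cS$, and $\bE([P,\cH])=\bE_{P,\cH}$. The lattice of $C(\sigma*e_{n+1})$ is the direct sum of the lattice of $C(\sigma)$ and $\bbZ(e_{n+1},1)$. Hence
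\[
[\Pyr X]=w[X].
\]
An isomorphism of cells need not come from a unimodular map of the ambient space, but one more pyramid repairs this.

\begin{lem}\label{L:ambient}
If $X$ and $Y$ are figures in $\bbR^n$ and $[X]=[Y]$, then $\Pyr X\sim\Pyr Y$.
\end{lem}

\begin{proof}
Write $e=e_{n+1}$. A partition of $\sigma$ induces one of $\sigma*e$, so we may subdivide and assume that the members of $X$ and $Y$ are paired with $C(\sigma)\cong C(\sigma')$. Extend this isomorphism to $C(\sigma*e)\cong C(\sigma'*e)$ by fixing $(e,1)$. At height $1$ it gives an affine bijection between the spans of $\sigma*e$ and $\sigma'*e$ that fixes $e$ and matches their lattice points. With $e$ as origin, these lattice points form two direct summands of $\bbZ^{n+1}$ of equal rank. So the bijection extends to a unimodular map of $\bbR^{n+1}$, which carries $\sigma$ to $\sigma'$ and $\sigma*e$ to $\sigma'*e$.
\end{proof}

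\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Let $Y\sim\Pyr^k(P,\cH)$ have $j$-index $M$. For $i\ge j$ its $i$-index divides $M$. Apply McMullen's theorem and Ehrhart reciprocity to each member of $Y$. They show that $M$ is a period of the coefficient of $t^i$, for each $i\ge j$, in the quasipolynomial of $\Pyr^k(P,\cH)$. Thus every pole of $\bE_{P,\cH}(z)/(1-z)^k$ of order greater than $j$ is an $M$th root of unity, and $p_j\mid M$ by \eqref{E:poles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
The vectors $(0,1)$ and $(e_i,p_{i-1})$ form a basis of $\bbZ^{d+1}$, and $p_d=1$, so $[\Sigma]=w_{p_0}\cdots w_{p_d}$. Put
\[
g(z):=\frac{\bE_{P,\cH}(z)}{\bE([\Sigma])}=\bE_{P,\cH}(z)\prod_{i=0}^d(1-z^{p_i}).
\]
If $\bE_{P,\cH}$ has a pole of order $s$ at $\zeta$, then $\zeta^{p_i}=1$ for $0\le i<s$ by \eqref{E:poles}. Hence $g$ is a polynomial, and its coefficients are integers. It is positive on $[0,1)$, and $g(1)=\vol P/\vol\Sigma$ is positive too.

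For $k\ge\deg g$ define
\[
G_k(x):=(1+x)^k\,g\Big(\frac{x}{1+x}\Big)\in\bbZ[x],
\]
a polynomial of degree at most $k$ with $G_{k+1}=(1+x)G_k$. P\'olya's theorem \cite[Section 2.24]{HLP} says that a binary form in $x,y$ that is positive on the closed quadrant minus the origin acquires positive coefficients when multiplied by a high power of $x+y$. Applied to $(x+y)^{\deg g}g(x/(x+y))$, it gives a $k_0$ with $G_{k_0}\in\bbN[x]$.

Now $G_{k_0}(x)[\Sigma]$ is an element of $\cS$. Since $G_{k_0}(z/(1-z))=g(z)/(1-z)^{k_0}$, it has the same Ehrhart series as $w^{k_0}[P,\cH]$. By Theorem \ref{T:semiring},
\begin{equation}\label{E:normal}
w^k[P,\cH]=G_k(x)[\Sigma]\qquad\text{for all sufficiently large }k.
\end{equation}

Write $G_k=\sum_i g_{k,i}x^i$. For each $i$ and each face $F$ of $\Sigma$, the empty face included, take $g_{k,i}$ copies of the simplex whose vertices are those of $F$ together with $e_{d+1},\dots,e_{d+i}$. These form a figure $Y_k$ in $\bbR^{d+k}$ whose class is the right side of \eqref{E:normal}. By Lemma \ref{L:ambient}, $\Pyr^{k+1}(P,\cH)\sim\Pyr Y_k$.

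The figure $\Pyr Y_k$ consists of open faces of $\Pyr^{k+1}\Sigma$ and was defined from $k$ and $E_{P,\cH}$ alone. Among any $j+1$ vertices of $\Pyr^{k+1}\Sigma$ there is one whose denominator divides $p_j$. So the $j$-index divides $p_j$, and by (b) it equals $p_j$.
\end{proof}

\begin{cor}\label{C:complete}
Two inside-out polytopes in $\bbR^d$ have the same Ehrhart quasipolynomial if and only if their $k$-fold pyramids are equidecomposable for some $k$, or equivalently for all sufficiently large $k$.
\end{cor}

\begin{proof}
If the quasipolynomials are equal, apply Theorem \ref{T:main}(a). Conversely, equidecomposable pyramids have quasipolynomials that agree for $t\ge1$, hence also at $t=0$. Multiply their series by $(1-z)^k$.
\end{proof}

For lattice polytopes without hyperplanes, \cite{LTT} obtains this with $k=0$. For rational polytopes $k=0$ fails by \cite{TW}. We show next that $k=0$ also fails in Theorem \ref{T:main}(a).

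\section{In which modular symbols measure angles}\label{dehn}

Fix a prime $q\ge7$. A \emph{Manin function} is a function $m:\bbF_q\times\bbF_q\to\bbQ$ such that
\begin{gather}
m(a,b)=m(b,a)=-m(-a,b),\label{E:M1}\\
m(a,b)=m(a,a+b)+m(a+b,b).\label{E:M2}
\end{gather}
These are forms of the relations for modular symbols of weight two \cite{Manin}, but we need nothing from that theory. They imply $m(a,0)=0$, then $m(a,a)=0$, and then $m(a,2a)=0$.

Let $V$ be the set of points of $\bbQ^2$ whose denominator is exactly $q$. For $v\in V$ define
\[
\Lambda_v:=\bbZ^2+\bbZ v,\qquad\chi_v:\Lambda_v\to\bbF_q,\quad\chi_v(n-tv):=t\quad(n\in\bbZ^2,\ t\in\bbZ).
\]
Suppose $v$ is a vertex of a rational triangle. A \emph{chain} for the angle at $v$ is a sequence $u_0,\dots,u_r$ in $\Lambda_v$ that turns counterclockwise through the angle, from one side to the other, with every pair $(u_{j-1},u_j)$ a basis of $\Lambda_v$. Its \emph{residues} are $a_j:=\chi_v(u_j)$.

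A \emph{polygonal function} is an integral combination of indicator functions of triangles with arbitrary real vertices. We identify two such functions if they agree almost everywhere.

\begin{thm}\label{T:dehn}
For each Manin function $m$ there is an additive, unimodularly invariant map $I$ from polygonal functions to $\bbQ$ with the following property. On a rational triangle, $I$ is a sum of contributions from the vertices in $V$, and a vertex that has a chain with residues $a_0,\dots,a_r$ contributes $\sum_{j=1}^r m(a_{j-1},a_j)$.
\end{thm}

It follows that the sum of $I$ over the two-dimensional members of a plane figure is preserved by equidecomposition, whether or not the pieces are rational. We construct $I$ from a potential around each point of $V$.

\begin{lem}\label{L:potential}
There are functions $\varphi_v:\bbR^2\setminus\{v\}\to\bbQ$, for $v\in V$, with these properties.
\begin{enumerate}[\rm(i)]
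\item $\varphi_v$ is constant on each line of rational slope through $v$, with $v$ removed.
\item $\varphi_v(v+u')-\varphi_v(v+u)=m(\chi_vu,\chi_vu')$ for every positively oriented basis $(u,u')$ of $\Lambda_v$.
\item For unimodular $\tau$, the number $c(\tau,v):=\varphi_{\tau v}(\tau y)-(\det\tau)\varphi_v(y)$ does not depend on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Lines of rational slope through $v$ correspond to pairs $\pm u$ of primitive vectors of $\Lambda_v$. These are the vertices of the Farey complex, whose edges are the bases and whose triangles are the triples $u,\,u+u',\,u'$. The complex is connected and simply connected. Give the edge from $\pm u$ to $\pm u'$ the weight $\operatorname{sgn}\det(u,u')\cdot m(\chi_vu,\chi_vu')$. By \eqref{E:M1} the weight does not depend on the signs of $u$ and $u'$, and it changes sign when the edge is reversed. By \eqref{E:M2} the weights around a triangle sum to zero. So the weights are the differences of a function on the vertices. This defines $\varphi_v(y)$ when $y-v$ has rational slope, and gives (i) and (ii).

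The linear part of $\tau$ carries $\Lambda_v$ to $\Lambda_{\tau v}$ and $\chi_v$ to $\chi_{\tau v}$, so it multiplies edge weights by $\det\tau$. By connectedness, (iii) holds for all $y$ considered so far. This defines $c$, which then satisfies
\begin{equation}\label{E:cocycle}
c(\tau'\tau,v)=c(\tau',\tau v)+(\det\tau')\,c(\tau,v).
\end{equation}

An integral matrix that fixes a vector of irrational slope is the identity. So the unimodular group acts freely on the pairs $(v,y)$ for which $y-v$ has irrational slope. Choose one pair $(v,y)$ in each orbit and define $\varphi_{\tau v}(\tau y):=c(\tau,v)$ for all $\tau$. Then \eqref{E:cocycle} gives (iii) for the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dehn}]
Put $\varphi_v(v):=0$. For distinct points $y,y'$ on a line $\lambda$, define
\[
W(y,y'):=\sum_{v\in V\cap\lambda}\big(\varphi_v(y)-\varphi_v(y')\big).
\]
The sum is finite. If $\lambda$ has rational slope, then by (i) only $v=y$ and $v=y'$ can contribute; otherwise $\lambda$ contains at most one rational point.

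Let $I$ of a triangle be the sum of $W$ over its three edges, directed counterclockwise. The function $W$ is antisymmetric and is additive along each line. So, in an integral combination of triangles, the total contribution of the edges on $\lambda$ depends only on the jump of the polygonal function across $\lambda$. Hence $I$ extends additively to polygonal functions.

Put $c(\tau,y):=0$ for $y\notin V$. By (iii),
\[
W(\tau y,\tau y')=(\det\tau)\,W(y,y')+c(\tau,y')-c(\tau,y).
\]
The terms in $c$ cancel around a triangle, and $\tau$ reverses the direction of its boundary exactly when $\det\tau=-1$. So $I$ is invariant.

In a rational triangle, the only terms that survive belong to vertices $v\in V$. Such a vertex contributes $\varphi_v(v^-)-\varphi_v(v^+)$, where $v^-$ and $v^+$ are the preceding and following vertices. A chain begins in the direction of $v^+$ and ends in that of $v^-$, so (i) and (ii) give the stated value.
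\end{proof}

\section{In which some triangles refuse to be rearranged}\label{counter}

\begin{thm}\label{T:counter}
For $q=11$, and for every prime $q\ge29$, there is a triangle $T_q$ of denominator $q$ whose Ehrhart function is a polynomial, such that every figure equidecomposable with $T_q$ has a vertex of denominator $q$. This remains true if irrational pieces are allowed. For $T_{11}$ one may take the triangle $T$ of \eqref{E:T}.
\end{thm}

So in the plane, cutting and pasting may fail to reduce the denominator at all, although the period is $1$.

Call a closed triangle \emph{special} if it has two integral vertices and one vertex $v\in V$, and the angle at $v$ has a chain with nonzero residues $a_0,\dots,a_r$. By Theorem \ref{T:dehn} it suffices to find a special triangle whose Ehrhart function is a polynomial and a Manin function with $\sum_j m(a_{j-1},a_j)\ne0$. The next two lemmas turn this into a problem about residues.

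\begin{lem}\label{L:realize}
Every sequence $a_0,\dots,a_r$ in $\bbF_q^\times$ with $r\ge1$ is the residue sequence of a special triangle.
\end{lem}

\begin{proof}
Take a lattice $\Lambda$ with basis $u_0,u_1$, and define $\chi:\Lambda\to\bbF_q$ by $\chi u_0=a_0$ and $\chi u_1=a_1$. Choose coordinates in which $\ker\chi=\bbZ^2$ and $(u_0,u_1)$ is positively oriented. Choose $v\in\Lambda$ with $\chi v=-1$. Then $v\in V$, $\Lambda=\Lambda_v$, and $\chi=\chi_v$.

For $0<j<r$ choose an integer $k_j\ge2$ with $k_ja_j=a_{j-1}+a_{j+1}$ in $\bbF_q$, and put $u_{j+1}:=k_ju_j-u_{j-1}$. Then $\chi u_j=a_j$, and consecutive vectors form positively oriented bases. Because $k_j\ge2$, the numbers $\det(u_0,u_j)$ increase from $0$, so the total angle turned is less than $\pi$. For the other two vertices take $v+\lambda u_0$ and $v+\lambda'u_r$, where $\lambda,\lambda'$ are positive integers with $\lambda a_0=\lambda'a_r=1$ in $\bbF_q$.
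\end{proof}

For $a,b\in\bbF_q^\times$ write $\gamma_a:=\cot(\pi a/q)$ and $\kappa(a,b):=1+\gamma_a\gamma_b$. The following calculation is of a standard kind; compare \cite{Pom}.

\begin{lem}\label{L:poly}
The Ehrhart function of a special triangle is a polynomial if $a_r=-a_0$ and $\sum_{j=1}^r\kappa(a_{j-1},a_j)=2$.
\end{lem}

\begin{proof}
Brion's theorem \cite{Brion} says that the sum of $e^{\langle\xi,n\rangle}$ over the lattice points $n$ of a rational polygon equals the total of the corresponding sums over its vertex cones, each continued meromorphically in $\xi$. Apply it to the $t$th dilate, restrict $\xi$ to a generic line through $0$, and take constant terms at $\xi=0$.

An integral vertex $y$ gives $e^{t\langle\xi,y\rangle}$ times a function independent of $t$, so it contributes a polynomial in $t$. Let $K$ be the closed cone spanned by $u_0$ and $u_r$. The lattice points of $tv+K$ are the points $tv+u$ with $u\in K\cap\Lambda_v$ and $\chi_vu=t$. So the vertex $v$ gives
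\[
e^{t\langle\xi,v\rangle}\,\frac1q\sum_{\zeta^q=1}\zeta^{-t}\sum_{u\in K\cap\Lambda_v}\zeta^{\chi_vu}e^{\langle\xi,u\rangle}.
\]
The term $\zeta=1$ again contributes a polynomial. For $\zeta\ne1$, subdivide $K$ by the chain. As no $a_j$ is zero, the inner sum is regular at $\xi=0$, with value
\[
\Theta(\zeta)=\sum_{j=1}^r\frac1{(1-\zeta^{a_{j-1}})(1-\zeta^{a_j})}-\sum_{j=1}^{r-1}\frac1{1-\zeta^{a_j}}.
\]
For $\zeta=e^{2\pi\mathrm i/q}$ we have $1/(1-\zeta^a)=(1+\mathrm i\gamma_a)/2$, whence
\[
4\Theta(\zeta)=2-\sum_{j=1}^r\kappa(a_{j-1},a_j)+\mathrm i(\gamma_{a_0}+\gamma_{a_r})=0.
\]
The other values of $\Theta$ are Galois conjugates of this one, so they vanish too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter} for $q=11$]
Let $v=(-37,27)/11$. The vectors $u_j$ with
\[
11u_0,\dots,11u_5=(37,-27),\ (10,-7),\ (3,-1),\ (2,3),\ (5,13),\ (18,49)
\]
satisfy $u_0=-v$, $u_1+8v\in\bbZ^2$, $\det(u_0,u_1)=1/11$, and $u_{j+1}=4u_j-u_{j-1}$. The other vertices of $T$ are $v+u_0=(0,0)$ and $v+10u_5=(13,47)$. So $T$ is special, with residues
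\[
1,\ 8,\ 9,\ 6,\ 4,\ 10,\qquad\text{that is,}\quad a_j=(-3)^j.
\]
Here $a_5=-a_0$, and $\pm a_0,\dots,\pm a_4$ are all the nonzero residues. Therefore
\[
\sum_{j=1}^5\kappa(a_{j-1},a_j)=5-\frac12\sum_{a=1}^{10}\gamma_a\gamma_{3a}=5-22\,s(3,11)=2,
\]
where $s(3,11)=\frac1{44}\sum_a\gamma_a\gamma_{3a}=\frac3{22}$ is a Dedekind sum \cite{RG}. By Lemma \ref{L:poly} the Ehrhart function is a polynomial. The area of $T$ is $95$ and its lattice perimeter is $1+\frac1{11}+\frac{10}{11}=2$, so the polynomial is $95t^2+t+1$.

Define $\psi$ on $\bbF_{11}^\times$ by $\psi(3)=\psi(4)=1$, $\psi(7)=\psi(8)=-1$, and $\psi=0$ elsewhere. Put $m(a,b):=\psi(b/a)$ if $ab\ne0$, and $m(a,b):=0$ otherwise. Since $\psi$ is odd and $3\cdot4=1$, \eqref{E:M1} holds. If $ab(a+b)=0$, then \eqref{E:M2} follows from $\psi(\pm1)=0$. Otherwise it reads $\psi(\rho)=\psi(1+\rho)+\psi(\rho/(1+\rho))$ with $\rho=b/a$, which this table verifies:
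\[
\begin{array}{c|rrrrrrrrr}
\rho&1&2&3&4&5&6&7&8&9\\
\rho/(1+\rho)&6&8&9&3&10&4&5&7&2\\\hline
\psi(\rho)&0&0&1&1&0&0&-1&-1&0\\
\psi(1+\rho)&0&1&1&0&0&-1&-1&0&0\\
\psi(\rho/(1+\rho))&0&-1&0&1&0&1&0&-1&0
\end{array}
\]
Thus $m$ is a Manin function, and $I(T)=5\psi(-3)=-5\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter} for $q\ge29$]
First we count Manin functions. The solutions of \eqref{E:M1} form a space of dimension $(q^2-1)/8$. For them \eqref{E:M2} says that
\[
m(a,b)+m(b,c)+m(c,a)=0\qquad\text{whenever }a+b+c=0.
\]
This condition is unchanged when the triple is permuted or negated. The triples $(a,-a,0)$ and $(a,a,-2a)$ give $(q-1)/2$ conditions each. The remaining $(q-1)(q-5)$ nonzero triples fall into orbits of size $12$. So the Manin functions form a space of dimension at least
\[
\frac{q^2-1}8-(q-1)-\frac{(q-1)(q-5)}{12}=\frac{(q-1)(q-11)}{24}>\frac{q-1}2 .
\]

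The products $\gamma_a\gamma_b$ lie in the real subfield of $\bbQ(e^{2\pi\mathrm i/q})$, which has degree $(q-1)/2$. Hence some Manin function $m$ is not obtained from these products by applying a $\bbQ$-linear functional. That is, there are integers $n_{ab}$ with
\[
\sum n_{ab}\gamma_a\gamma_b=0\qquad\text{and}\qquad\sum n_{ab}\,m(a,b)\ne0 .
\]
Both summands are odd in $b$, so adding the same constant to every $n_{ab}$ changes neither sum. We may therefore assume $n_{ab}>0$ for all $a,b\in\bbF_q^\times$.

For a multigraph on $\bbF_q^\times$, loops allowed, extend $\kappa$ and $m$ by summing over the edges. Let $\Gamma$ have $n_{ab}$ edges for each ordered pair $(a,b)$. It is connected, $m(\Gamma)\ne0$, and $\kappa(\Gamma)$ is its number of edges, $\alpha$. Let $\Gamma'$ have one edge from $a$ to $-a$ for each $a$. Then $m(\Gamma')=0$. Since $\sum_a\gamma_a^2=(q-1)(q-2)/3$, we have $\kappa(\Gamma')=-\beta$, where $\beta=(q-1)(q-5)/3$ is a positive integer.

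The multigraph $2\beta\Gamma+2\alpha\Gamma'$ is connected and has even degrees, and on it $\kappa=0$ and $m\ne0$. Follow an Euler circuit of it from $1$ to $1$, and then continue along $1,-1,-2,-1$. The last three steps add $0$ to $m$, and they add $3-\gamma_1^2+2\gamma_1\gamma_2=2$ to $\kappa$. The whole walk is a sequence with $a_r=-a_0$, total $\kappa$ equal to $2$, and total $m$ different from $0$. Lemmas \ref{L:realize} and \ref{L:poly} complete the proof.
\end{proof}

\section{In which we climb to higher dimensions and look around}\label{higher}

From here on all pieces are rational.

\begin{cor}\label{C:alld}
For $d\ge2$ the polytope $T_q\times[0,1]^{d-2}$ has period $1$, but every figure equidecomposable with it has denominator divisible by $q$.
\end{cor}

\begin{proof}
The Ehrhart function is $(t+1)^{d-2}$ times that of $T_q$. For the second assertion we follow Dehn's argument.

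For a rational flat $s\subset\bbR^d$ of codimension $2$, choose a linear map $\pi:\bbR^d\to\bbR^2$ with $\pi\bbZ^d=\bbZ^2$ that sends $s$ to a point $v$. It is unique up to $\mathrm{GL}_2(\bbZ)$. Call $s$ \emph{marked} if $v\in V$.

Let $s$ be marked and let $S$ be a closed rational $d$-polytope. Near almost every $y\in s$, $S$ coincides with the preimage of the empty set, the plane, a half-plane bounded by a line through $v$, or an angle at $v$. In the last two cases let $\alpha_S(y)$ be the increase of $\varphi_v$ from one side to the other, counterclockwise. In the first two let $\alpha_S(y):=0$. By Lemma \ref{L:potential}(iii), $\alpha_S$ does not depend on $\pi$. By (i) it vanishes for half-planes, so it is supported on the faces of $S$ that span $s$. Define
\[
I_d(S):=\sum_{s\text{ marked}}\int_s\alpha_S(y)\,dy,
\]
with volume on $s$ normalized by the lattice parallel to $s$.

This finite sum is unimodularly invariant. It is additive under dissection, since at almost every $y$ the angles of the pieces fit together and the increases telescope. Every rational point of a marked flat has denominator divisible by $q$, so $I_d$ vanishes on $d$-simplices whose denominator is prime to $q$. The only face of $T_q\times[0,1]^{d-2}$ that spans a marked flat is $\{v\}\times[0,1]^{d-2}$, and it contributes $I(T_q)\ne0$.
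\end{proof}

The obstruction can also be created by a hyperplane inside a lattice polytope, and it can survive one pyramid.

\begin{exam}\label{X:three}
Let $f$ be the sum of the indicator functions of the members of a figure in $\bbR^3$. On each plane $h$ spanned by lattice points, form the polygonal function $f_h:=2f-f^+-f^-$, where $f^\pm$ are the limits of $f$ from the two sides of $h$. Identify $h$ and its lattice with $\bbR^2$ and $\bbZ^2$, and put $J:=\sum_hI(f_h)$, using the Manin function for $q=11$ above. Then $J$ is additive in $f$, is unimodularly invariant, and vanishes on lattice simplices. For a closed $3$-polytope it is the sum of $I$ over the facets that lie in such planes.

Take $\cH=\{h\}$, where $h$ is the plane of the first two coordinates, and
\[
P=\conv\{(0,0,0),\ (13,47,0),\ (0,0,1),\ (-37,27,-10)\}.
\]
Then $P\cap h=T$, so $E_{P,\cH}=E_P+E_T$ is a polynomial. But $J(P,\cH)=J(P)+2I(T)=-10$. So $(P,\cH)$ is not equidecomposable with a figure of lattice simplices.

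Next consider $\Pyr T$. Apart from $T$, two of its facets contain $v$. Their angles at $v$ have the chains $u_0,\,e_3-v$ and $u_5,\,e_3-v$, up to order, with residues $\pm1$ and $1$. These contribute $0$, so $J(\Pyr T)=-5$. Thus Theorem \ref{T:main}(a) requires at least two pyramids for $T$.
\end{exam}

\begin{prob}
The number of pyramids in our proof depends on a subdivision of the regions and on P\'olya's exponent. Can it be bounded in terms of $d$ alone, or even by an absolute constant? We know no better lower bound than the $2$ of Example \ref{X:three}.
\end{prob}

\begin{prob}
Find a complete set of invariants for equidecomposability of rational polytopes in a fixed dimension. In the plane, do the Ehrhart quasipolynomial, the edge weights of \cite{TW}, and modular symbols of all levels suffice? Is $11$ the least denominator of a polygon for which the Haase--McAllister conjecture fails?
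\end{prob}

\end{document}
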